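\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\core}{\operatorname{core}}
\newcommand{\ex}{\operatorname{ex}}

\title{Ergodic components for upper probabilities without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Huang, Liu and Zhao (2024) described the continuous invariant upper probabilities that give capacity $0$ or $1$ to every invariant set by means of finitely many ergodic components. We remove the continuity assumption, so that there may be a continuum of components. On a standard Borel space, the zero--one condition is equivalent to the existence of ergodic components, to a unique ergodic decomposition inside the core, and to the ergodicity of all extreme invariant elements of the core. Continuity is replaced by two much weaker assumptions. Neither can be dropped, and both are necessary for the corresponding Birkhoff theorem. The same holds for actions of all locally compact second countable groups, amenable or not.

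On an arbitrary measurable space, with no regularity assumption, we prove that the zero--one condition is equivalent to a one-sided asymptotic independence. For weakly compact families and continuous maps, we prove that the decomposition inside the core is equivalent to a weak law of large numbers in capacity, while the strong law can fail.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a measurable space $(\Omega,\F)$ and a measurable map $T:\Omega\to\Omega$, and put $\I=\{A\in\F:T^{-1}A=A\}$. Probabilities are $\sigma$-additive unless stated otherwise. By an \emph{upper probability} we mean a set function $V=\sup_{P\in\PP}P$, where $\PP$ is any nonempty family of probabilities. Its core is
\[
\core(V)=\{P\text{ a probability}:P(B)\le V(B)\text{ for all }B\in\F\}.
\]
We call $V$ \emph{continuous} if $V(B_n)\to0$ whenever $B_n\downarrow\emptyset$. We call it \emph{regular} if $\Omega$ is Polish, $\F$ is its Borel $\sigma$-algebra and $\PP$ can be chosen weakly compact.

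The quadruple $(\Omega,\F,V,T)$ is an \emph{upper probability system} (UPS) if $V$ is subinvariant, that is, $V(T^{-1}B)\le V(B)$ for all $B\in\F$. When equality always holds, $V$ is invariant. Following Feng and Zhao \cite{FZ} and Feng, Wu and Zhao \cite{FWZ}, we call $V$ \emph{ergodic} if each $A\in\I$ satisfies $V(A)=0$ or $V(A^c)=0$. We write $\M(T)$ and $\M^e(T)$ for the sets of invariant and of ergodic invariant probabilities, and
\[
\M_V=\M(T)\cap\core(V),\qquad \M_V^e=\M^e(T)\cap\core(V).
\]

Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} introduced the weaker condition $V(\I)=\{0,1\}$. For a continuous invariant $V$ satisfying it, Sheng and Song \cite{SS} proved that $\M^e_V$ is finite and that $\M_V$ is its convex hull. Feng, Huang, Liu and Zhao \cite[Theorem 3.7]{FEC}, building on \cite{FHLZ}, turned this into an equivalence between four statements: the zero--one condition, the existence of finitely many ergodic components, unique decomposition in $\M_V$, and the identity $\ex(\M_V)=\M^e_V$ for the extreme points.

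Continuity is a severe restriction. It fails as soon as the core contains infinitely many ergodic probabilities, for instance for repeated tosses of a coin whose bias is only known to lie in an interval. It is also the basis of the proofs in \cite{SS,FEC}, where it forces a splitting procedure to stop. For regular sublinear expectations, Song \cite[Example 5.1]{Song} proved that extreme invariant probabilities are ergodic in the i.i.d.\ case, and Huang, Liu, Peng and Qu \cite{HLPQ} proved laws of large numbers under a mixing condition. See also \cite{Zhang} on laws of large numbers for capacities that are not continuous. We know of no structure theorem under the zero--one condition without continuity. To state one, we allow any number of components.

\begin{definition}\label{def:EC}
Let $(\Omega,\F,V,T)$ be a UPS. We say that $V$ \emph{has ergodic components} if there is a partition $\{A_y\}_{y\in Y}\subset\I$ of $\Omega$, of any cardinality, such that
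\begin{enumerate}
\item[(a)] each $A_y$ carries an element of $\core(V)$, and the upper probability
\[
V_y(B)=\sup\{P(B):P\in\core(V),\ P(A_y)=1\},\qquad B\in\F,
\]
is ergodic;
\item[(b)] if $A\in\I$ and $V_y(A)=0$ for all $y\in Y$, then $V(A)=0$.
\end{enumerate}
\end{definition}

Each $V_y$ is subinvariant. It is invariant if $V$ is invariant and $T$ is invertible.

\begin{rem}\label{rem:b}
For finite $Y$ this is \cite[Definition 1.1]{FEC} with (b) added. Condition (b) is used implicitly in the proof of (ii) $\Rightarrow$ (iii) of \cite[Theorem 3.7]{FEC}, and that theorem needs it. Indeed, let $\Omega=\{a,a',b,c\}$, let $T$ exchange $a,a'$ and fix $b,c$, and let
\[
V=\max\{\tfrac12(\delta_a+\delta_{a'}),\ \delta_b,\ \tfrac12(\delta_b+\delta_c)\}.
\]
Since $V(\{a,c\})=V(\{a',c\})=\frac12$, the only element of the core carried by $\{a,a',c\}$ is $\frac12(\delta_a+\delta_{a'})$. So the partition $\{a,a',c\},\{b\}$ satisfies (a), although $V(\{c\})=\frac12$.
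\end{rem}

In place of continuity we use the following two assumptions.

\medskip
\noindent\textbf{Assumption (S).} If $A\in\I$ and $V(A)>0$, then $\mu(A)>0$ for some $\mu\in\M(T)$.

\smallskip
\noindent\textbf{Assumption (C).} There is a countable family $\mathcal C\subset\F$ such that every $\mu\in\M(T)$ with $\mu\le V$ on $\mathcal C$ belongs to $\core(V)$.
\medskip

Assumption (S) says exactly that the Birkhoff averages of bounded functions converge $V$-almost surely. On a standard Borel space a continuous $V$ satisfies both assumptions. Every regular $V$ satisfies (C), even if $T$ is only measurable.

Our main result is Theorem \ref{thm:main}. On a standard Borel space and under (S) and (C), the condition $V(\I)=\{0,1\}$ holds if and only if $V$ has ergodic components, if and only if every $P\in\M_V$ has a unique representation
\[
P=\int_{\M^e_V}Q\,d\tau(Q),
\]
and if and only if $\ex(\M_V)=\M^e_V$. The zero--one condition gives this representation under (C) alone, and hence for all regular $V$. Neither assumption can be removed from the equivalence (Examples \ref{ex:C} and \ref{ex:S}), and both are necessary for the Birkhoff theorem with limits given by $\M^e_V$ (Theorem \ref{thm:birkhoff}). These two theorems extend to actions of locally compact second countable groups (Theorem \ref{thm:group}).

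One characterization needs no assumption at all. For every UPS, $V(\I)=\{0,1\}$ if and only if
\[
\limsup_{N\to\infty}\frac1N\sum_{i=0}^{N-1}P(B\cap T^{-i}C)\le P(B)V(C)\qquad\text{for all }P\in\core(V),\ B,C\in\F
\]
(Theorem \ref{thm:indep}). From this result we deduce the finite case on an arbitrary measurable space, assuming only (S) and continuity along invariant sets (Theorem \ref{thm:finite}). That statement contains \cite[Theorem 3.7]{FEC}, with components understood as in Definition \ref{def:EC}. Finally, for regular $V$ and continuous $T$, the decomposition in $\M_V$ is equivalent to a weak law of large numbers (Theorem \ref{thm:wlln}). The almost sure bounds of \cite{CMM,SS} do not extend to this setting (Example \ref{ex:slln}).

Section \ref{sec:pre} collects the tools, which are classical. Section \ref{sec:main} contains the decomposition and the Birkhoff theorem. Sections \ref{sec:indep} and \ref{sec:wlln} give the characterizations by independence and by the weak law. Section \ref{sec:group} treats group actions, and Section \ref{sec:app} applies the results to Markov chains with uncertain transitions.

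\section{Preliminaries}\label{sec:pre}

\subsection{Upper probabilities and their cores}

An upper probability $V$ is countably subadditive, and its core is closed under mixtures. A property holds $V$-a.s.\ if it holds outside a measurable set of capacity zero. We write $R\ll V$ if $V(B)=0$ implies $R(B)=0$. Let $B_b(\Omega)$ be the space of bounded measurable real functions with the supremum norm. Every set of probabilities is given the $\sigma$-algebra generated by the maps $P\mapsto P(B)$. Put
\[
S_Nf=\frac1N\sum_{i=0}^{N-1}f\circ T^i,\qquad P_N=\frac1N\sum_{i=0}^{N-1}P\circ T^{-i}.
\]
In a UPS we have, for $A\in\I$, $B\in\F$ and $P\in\core(V)$,
\begin{equation}\label{eq:S}
0\le S_N1_B\le1,\qquad S_N1_A=1_A,\qquad \int S_N1_B\,dP\le V(B).
\end{equation}
The second part of the next lemma is well known in capacity theory (compare \cite{HS}).

\begin{lemma}\label{lem:C}
Assumption {\rm(C)} holds in each of the following cases:
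\begin{enumerate}
\item[(i)] $\F$ is countably generated and $V$ is continuous;
\item[(ii)] $V$ is regular. In this case $\core(V)$ is also weakly compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal C$ be a countable generating algebra. If $B_n\downarrow B$, then $V(B_n)\le V(B)+V(B_n\setminus B)\to V(B)$. Hence $\{B:P(B)\le V(B)\}$ is a monotone class for every probability $P$. If it contains $\mathcal C$, it equals $\F$.

(ii) Let $V=\sup_{P\in\PP}P$ with $\PP$ weakly compact, and let $\mathcal C$ consist of the finite unions of sets from a countable base. If $P\le V$ on $\mathcal C$, then $P\le V$ on all open sets. Let $F$ be closed and nonempty, and put $F_n=\{\omega:d(\omega,F)\le1/n\}$. Then $P(F)\le V(F_n)$, so there are $P^n\in\PP$ with $P^n(F_n)\ge P(F)-1/n$. By the portmanteau theorem, a weak limit point $P'\in\PP$ of this sequence satisfies $P'(F_m)\ge P(F)$ for every $m$. Thus $V(F)\ge P'(F)\ge P(F)$, and inner regularity gives $P\in\core(V)$.

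In particular, the core is defined by the weakly closed conditions $P(U)\le V(U)$ for $U$ open. It is tight because $\PP$ is tight. So it is compact by Prokhorov's theorem.
\end{proof}

\subsection{Invariant skeleton}

For continuous $V$, statement (iii) below goes back to \cite{CMM}, and $\hat P$ is called the invariant skeleton of $P$ in \cite{FHLZ}. The equivalence is a version for capacities of the description of asymptotically mean stationary measures by Gray and Kieffer \cite{GK}.

\begin{lemma}\label{lem:skeleton}
For a UPS the following statements are equivalent, and they hold if $V$ is continuous:
\begin{enumerate}
\item[(i)] Assumption {\rm(S)} holds;
\item[(ii)] $S_Nf$ converges $V$-a.s.\ for every $f\in B_b(\Omega)$;
\item[(iii)] for every $P\in\core(V)$ there is $\hat P\in\M_V$ with $\hat P=P$ on $\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $\Rightarrow$ (ii). The set on which $S_Nf$ diverges belongs to $\I$. By Birkhoff's theorem it is null for every invariant probability.

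(ii) $\Rightarrow$ (iii). The limit $\hat P(B)=\lim_NP_N(B)$ exists for all $B\in\F$. A setwise limit of a sequence of probabilities is a probability, by the Vitali--Hahn--Saks theorem \cite[III.7]{DS}. Clearly $\hat P$ is invariant, and \eqref{eq:S} gives the other two properties.

(iii) $\Rightarrow$ (i) is immediate.

Let $V$ be continuous and $P\in\core(V)$. A cluster point of $(P_N)$ in $[0,1]^\F$ is finitely additive, invariant, dominated by $V$, and equal to $P$ on $\I$. Continuity of $V$ makes it $\sigma$-additive, so (iii) holds.
\end{proof}

\subsection{Classical ergodic decomposition}

We use the following form of the ergodic decomposition, in which one map serves all invariant probabilities (see \cite{Farrell,Gray}).

\begin{lemma}\label{lem:ED}
Let $(\Omega,\F)$ be standard Borel and $\M(T)\ne\emptyset$. There is a measurable map $\omega\mapsto Q_\omega$ from $\Omega$ to $\M^e(T)$ such that
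\begin{enumerate}
\item[(D1)] $Q_{T\omega}=Q_\omega$ for every $\omega\in\Omega$;
\item[(D2)] $\mu=\int Q_\omega\,d\mu(\omega)$ for every $\mu\in\M(T)$.
\end{enumerate}
\end{lemma}

In this situation, fix a countable algebra $\mathcal A$ generating $\F$. Put $f^*(\omega)=\int f\,dQ_\omega$ and $A_Q=\{\omega:Q_\omega=Q\}\in\I$. Then
\begin{enumerate}
\item[(D3)] $Q(A_Q)=1$ for every $Q\in\M^e(T)$;
\item[(D4)] for every $f\in B_b(\Omega)$ there is $\Omega_f\in\I$ such that $S_Nf\to f^*$ on $\Omega_f$ and $\mu(\Omega_f)=1$ for all $\mu\in\M(T)$.
\end{enumerate}
For (D3), note that for $C\in\mathcal A$ the invariant function $Q_\omega(C)$ is $Q$-a.s.\ constant, and the constant is $Q(C)$ by (D2). For (D4), apply (D2) to $\mu(\cdot\,|A)$ with $A\in\I$. This gives $f^*=E_\mu[f|\I]$, so by Birkhoff's theorem we may take $\Omega_f=\{S_Nf\to f^*\}$.

If $\tau$ is a probability on $\M^e(T)$, then (D3) shows that
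\begin{equation}\label{eq:unique}
\mu=\int Q\,d\tau(Q)\quad\Longrightarrow\quad\tau(D)=\mu(\{\omega:Q_\omega\in D\})\ \text{ for all measurable }D\subset\M^e(T).
\end{equation}

\subsection{Convex analysis}

Choquet's theorem \cite{Phelps} states that each point of a metrizable compact convex subset of a locally convex space is the barycentre of a probability carried by the extreme points. The set $\M_V$ need not be compact, so we use the following variant. It is a special case of results of von Weizs\"acker and Winkler \cite{WW}, and we include the short proof.

\begin{lemma}\label{lem:choquet}
Let $(\Omega,\F)$ be standard Borel, let $g_1,g_2,\ldots\in B_b(\Omega)$, and let $K$ be the set of probabilities $P$ with $\int g_k\,dP\le0$ for all $k$. Then every $P\in K$ equals $\int R\,d\tau(R)$ for some probability $\tau$ on $\ex(K)$.
\end{lemma}

\begin{proof}
Let $C_1,C_2,\ldots\in\F$ separate points. The map $\omega\mapsto(1_{C_k}(\omega),g_k(\omega))_{k\ge1}$ is a Borel injection into the compact metrizable space $X=\prod_k(\{0,1\}\times[-\|g_k\|,\|g_k\|])$. By the Lusin--Souslin theorem we may identify $\Omega$ with a Borel subset of $X$. Each $g_k$ then extends to a coordinate function, which is continuous.

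The set $\overline K$ of probabilities on $X$ satisfying the same inequalities is therefore compact, convex and metrizable. By Choquet's theorem, $P=\int R\,d\tau(R)$ with $\tau$ carried by $\ex(\overline K)$. This identity extends from continuous functions to Borel sets. Since $P(\Omega)=1$, we have $R(\Omega)=1$ for $\tau$-almost every $R$. Such an $R$ lies in $K$, and it is extreme there because $K\subset\overline K$.
\end{proof}

\section{Local ergodic decomposition without continuity}\label{sec:main}

In this section $(\Omega,\F)$ is standard Borel. We take the classical components $Q_\omega$ and ask whether they lie in the core. When $\M(T)\ne\emptyset$, put
\[
\Gamma=\{\omega\in\Omega:Q_\omega\in\core(V)\}.
\]
Under (C), the set $\M^e_V$ is measurable in $\M^e(T)$, and so $\Gamma\in\I$. The first lemma replaces the splitting arguments of \cite{SS,FEC}.

\begin{lemma}\label{lem:key}
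Suppose that {\rm(C)} holds and $V(\I)=\{0,1\}$. Then $\mu(\Gamma)=1$ for every $\mu\in\M_V$.
\end{lemma}

\begin{proof}
Fix $C\in\mathcal C$ and a rational number $t>V(C)$. The set
\[
D=\Omega_{1_C}\cap\{\omega:Q_\omega(C)\ge t\}
\]
belongs to $\I$. For every $P\in\core(V)$, invariant or not, Fatou's lemma and \eqref{eq:S} give
\[
tP(D)\le\int\liminf_{N\to\infty}S_N1_C\,dP\le V(C).
\]
Hence $V(D)\le V(C)/t<1$, and therefore $V(D)=0$. If $\mu\in\M_V$, then $\mu(D)=0$ and $\mu(\Omega_{1_C})=1$, so $Q_\omega(C)<t$ for $\mu$-almost every $\omega$. There are only countably many pairs $(C,t)$. Thus $\mu$-almost every $Q_\omega$ is dominated by $V$ on $\mathcal C$, and by (C) it lies in the core.
\end{proof}

\begin{lemma}\label{lem:hat}
Suppose that {\rm(S)} holds. Then $\M(T)\ne\emptyset$, and $S_Nf\to f^*$ $V$-a.s.\ for each $f\in B_b(\Omega)$. For each $P\in\core(V)$, the probability $\hat P=\int Q_\omega\,dP(\omega)$ belongs to $\M_V$ and agrees with $P$ on $\I$.
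\end{lemma}

\begin{proof}
The first two claims follow by applying (S) to $\Omega$ and to $\Omega_f^c$. The mixture $\hat P$ is invariant, and dominated convergence gives $\hat P(B)=\lim_N\int S_N1_B\,dP$. Now use \eqref{eq:S}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(\Omega,\F,V,T)$ be a UPS on a standard Borel space that satisfies {\rm(C)}. Consider the statements:
\begin{enumerate}
\item[(i)] $V(\I)=\{0,1\}$;
\item[(ii)] $V$ has ergodic components;
\item[(iii)] for every $P\in\M_V$ there is a unique probability $\tau$ on $\M^e_V$ with $P=\int Q\,d\tau(Q)$;
\item[(iv)] $\ex(\M_V)=\M^e_V$.
\end{enumerate}
Then {\rm(ii)} $\Rightarrow$ {\rm(i)} $\Rightarrow$ {\rm(iii)} $\Leftrightarrow$ {\rm(iv)}. If {\rm(S)} also holds, the four statements are equivalent. When {\rm(S)} and these statements hold, $V(\Gamma^c)=0$, the components can be indexed by the nonempty set $\M^e_V$ so that $V_Q=Q$ on $\I$, and
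\begin{equation}\label{eq:max}
V(A)=\max_{Q\in\M^e_V}Q(A)\qquad\text{for all }A\in\I.
\end{equation}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i). Let $A\in\I$ and $V(A)>0$. By Definition \ref{def:EC}(b), $V_y(A)>0$ for some $y$. Since $V_y$ is ergodic, $V_y(A^c)=0$. Hence $V(A)\ge V_y(A)=1$. This step is valid on any measurable space and does not use (C).

If $\M(T)=\emptyset$, then (iii) and (iv) hold trivially and (S) fails. So assume from now on that $\M(T)\ne\emptyset$.

(i) $\Rightarrow$ (iii). Let $\tau$ be the image of $P$ under $\omega\mapsto Q_\omega$. It represents $P$ by (D2), and it is carried by $\M^e_V$ by Lemma \ref{lem:key}. Uniqueness follows from \eqref{eq:unique}.

(iii) $\Rightarrow$ (iv). Suppose that $Q\in\M^e_V$ is a proper convex combination of $\mu,\mu'\in\M_V$. Then both are carried by $A_Q$, so both equal $Q$ by (D2). Thus $\M^e_V\subset\ex(\M_V)$.

Conversely, let $P=\int Q\,d\tau(Q)$ be extreme in $\M_V$. If $0<\tau(D)<1$ for a measurable set $D$, then $P$ is a proper convex combination of the barycentres of $\tau(\cdot\,|D)$ and $\tau(\cdot\,|D^c)$. They belong to $\M_V$ and are distinct by uniqueness, which is impossible. So $\tau$ takes only the values $0$ and $1$. For each $C\in\mathcal A$ the function $Q\mapsto Q(C)$ is then $\tau$-a.s.\ equal to $P(C)$. Hence $\tau$-almost every $Q$ equals $P$, and $P\in\M^e_V$.

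(iv) $\Rightarrow$ (iii). By (D2), a probability $P$ is invariant if and only if $P=\int Q_\omega\,dP$, and it is enough to check this identity on $\mathcal A$. Together with (C), this shows that $\M_V$ is defined by the countably many inequalities
\[
\int\pm\big(1_C-(1_C)^*\big)\,dP\le0\quad(C\in\mathcal A),\qquad\int\big(1_C-V(C)\big)\,dP\le0\quad(C\in\mathcal C).
\]
Lemma \ref{lem:choquet} represents each $P\in\M_V$ by a probability on $\ex(\M_V)=\M^e_V$. Uniqueness again follows from \eqref{eq:unique}.

(iii) $\Rightarrow$ (ii), under (S). Let $P\in\core(V)$, and let $\hat P$ be as in Lemma \ref{lem:hat}. By (iii) and \eqref{eq:unique} we have $P(\Gamma)=\hat P(\Gamma)=1$. So $V(\Gamma^c)=0$, and in particular $\M^e_V\ne\emptyset$. The sets $A_Q$, $Q\in\M^e_V$, partition $\Gamma$. We obtain a partition of $\Omega$ by adding $\Gamma^c$ to one of them. This does not change the elements of the core carried by that set.

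Let $Q\in\M^e_V$. By (D3), $Q$ is an element of the core carried by $A_Q$. If $P$ is any such element, then $\hat P=Q$, so $P=Q$ on $\I$. Thus $V_Q=Q$ on $\I$, and $V_Q$ is ergodic. Finally, suppose that $A\in\I$ and $Q(A)=0$ for all $Q\in\M^e_V$. Then for every $P\in\core(V)$,
\[
P(A)=\hat P(A)=\int_\Gamma Q_\omega(A)\,dP(\omega)=0.
\]
This proves Definition \ref{def:EC}(b). It also proves \eqref{eq:max}, because in the remaining case both sides equal $1$.
\end{proof}

The next result extends \cite[Theorem 3.9]{FEC}. Here (S) and (C) are part of the equivalence, so for this conclusion they cannot be weakened.

\begin{theorem}\label{thm:birkhoff}
For any UPS on a standard Borel space, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $V(\I)=\{0,1\}$, and {\rm(S)} and {\rm(C)} hold;
\item[(ii)] there is a measurable map $\omega\mapsto\pi_\omega$ from $\Omega$ to $\M^e_V$ such that for every $f\in B_b(\Omega)$,
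\begin{equation}\label{eq:birkhoff}
\lim_{N\to\infty}S_Nf(\omega)=\int f\,d\pi_\omega\qquad V\text{-a.s.}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $\pi_\omega=Q_\omega$ on $\Gamma$, and let $\pi_\omega$ be a fixed element of $\M^e_V$ on $\Gamma^c$. Theorem \ref{thm:main} gives $V(\Gamma^c)=0$, so \eqref{eq:birkhoff} follows from Lemma \ref{lem:hat}.

(ii) $\Rightarrow$ (i). For $A\in\I$, equation \eqref{eq:birkhoff} says that $1_A(\omega)=\pi_\omega(A)$ $V$-a.s. If $V(A)>0$, then $\pi_\omega(A)=1$ for some $\omega$. Since $\pi_\omega\in\M_V$, this proves both $V(A)=1$ and (S).

By Lemma \ref{lem:hat}, we now have $\pi_\omega(C)=Q_\omega(C)$ $V$-a.s.\ for each $C\in\mathcal A$. So the measurable set $Z=\{\omega:\pi_\omega\ne Q_\omega\}$ satisfies $V(Z)=0$. If $\mu\in\M(T)$ and $\mu(Z)\le V(Z)$, then (D2) gives $\mu=\int\pi_\omega\,d\mu\in\core(V)$. Thus (C) holds with $\mathcal C=\{Z\}$.
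\end{proof}

As a consequence we can identify the eigenspace of the Koopman operator for the eigenvalue $1$. The finite-dimensional case is in \cite[Theorem 4.1]{FEC}.

\begin{cor}
Assume the conditions of Theorem \ref{thm:birkhoff}, and let $\pi$ be the map constructed in its proof. Then $\varphi\mapsto\varphi\circ\pi$ is a linear bijection from $B_b(\M^e_V)$ onto $\{f\in B_b(\Omega):f\circ T=f\ V\text{-a.s.}\}$, taken modulo $V$-a.s.\ equality.
\end{cor}

\begin{proof}
The function $\varphi\circ\pi$ is invariant. For $Q\in\M^e_V$ it equals $\varphi(Q)$ $Q$-a.s., which gives injectivity. Let $f\circ T=f$ $V$-a.s. By subinvariance, $S_Nf=f$ $V$-a.s.\ for all $N$. So \eqref{eq:birkhoff} gives $f=\varphi\circ\pi$ $V$-a.s., where $\varphi(Q)=\int f\,dQ$.
\end{proof}

We end the section by showing that neither assumption can be dropped from Theorem \ref{thm:main}. Let $\lambda$ be Lebesgue measure on $[0,1]$. We use the fact that if $V_y$ is ergodic, then every element of the core carried by $A_y$ takes only the values $0$ and $1$ on $\I$.

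\begin{example}\label{ex:C}
Let $T$ be the identity on $[0,1]$ and $V=\sup_{P\ll\lambda}P$. Then (S) and (i) hold. The probabilities that are trivial on $\I=\F$ are the point masses, and none of them lies in the core. So (ii) and (iii) fail.
\end{example}

\begin{example}\label{ex:S}
Let $\Omega=([0,1]\times\mathbb Z)\cup\{\infty\}$ be the one-point compactification. Let $T$ be the homeomorphism with $T(u,k)=(u,k+1)$ and $T\infty=\infty$. Then $\M(T)=\{\delta_\infty\}$, and the invariant sets are the sets $D\times\mathbb Z$, with or without $\infty$. Both upper probabilities below are invariant and regular, so they satisfy (C).

First let $\PP=\{\lambda\times\delta_k:k\in\mathbb Z\}\cup\{\delta_\infty\}$. Then (iii) and (iv) hold. However, $V([0,\frac12]\times\mathbb Z)=\frac12$, so (i) fails.

Next let $\lambda_1,\lambda_2,\ldots$ be the uniform distributions on the dyadic subintervals of $[0,1]$, let $u_{j,k}$ be uniform on $\{k+1,\ldots,k+j\}$, and let
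\[
\PP=\{\lambda_j\times u_{j,k}:j\ge1,\ k\in\mathbb Z\}\cup\{\delta_\infty\}.
\]
For given $L$ and $\varepsilon>0$, only finitely many pairs $(j,k)$ satisfy $u_{j,k}([-L,L])\ge\varepsilon$. So each neighbourhood of $\delta_\infty$ contains all but finitely many elements of $\PP$, and $\PP$ is compact. By Lebesgue's density theorem, $V(D\times\mathbb Z)=\sup_j\lambda_j(D)$ equals $1$ if $\lambda(D)>0$, and it equals $0$ otherwise. Thus (i) holds. A probability other than $\delta_\infty$ that is trivial on $\I$ is carried by some $\{u\}\times\mathbb Z$, and this set has capacity zero. So every ergodic component would equal $\delta_\infty$, which violates Definition \ref{def:EC}(b) for $A=[0,1]\times\mathbb Z$. Hence (ii) fails.
\end{example}

\section{The zero--one condition in terms of independence}\label{sec:indep}

In this section $(\Omega,\F,V,T)$ is a UPS on an arbitrary measurable space. Let $\PP$ be any family such that $V=\sup_{P\in\PP}P$ and $P\circ T^{-1}\in\PP$ for all $P\in\PP$. The core is always such a family. Put
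\[
\E[f]=\sup_{P\in\PP}\int f\,dP,\qquad\mathcal U=\{f\in B_b(\Omega):0\le f\le1\}.
\]
We begin with an exact formula that does not require the zero--one condition.

\begin{prop}\label{prop:dual}
For every probability $R$ on $(\Omega,\F)$,
\begin{equation}\label{eq:dual}
\lim_{N\to\infty}\ \sup_{f\in\mathcal U}\Big(\int S_Nf\,dR-\E[f]\Big)=\max_{h\in\mathcal U,\ h\circ T=h}\Big(\int h\,dR-\E[h]\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $d_N$ be the supremum on the left, and let $d$ be the supremum over $h$ on the right. Taking $f=h$ shows that $d_N\ge d$. Put $L=\limsup_Nd_N$. It suffices to find an invariant $h\in\mathcal U$ with $\int h\,dR-\E[h]\ge L$.

Choose $N_k\uparrow\infty$, $f_k\in\mathcal U$ and $c\in[0,1]$ such that $g_k=S_{N_k}f_k$ satisfies
\[
\E[f_k]\to c,\qquad\int g_k\,dR\to L+c.
\]
We have $\E[g_k]\le\E[f_k]$ and $\|g_k\circ T-g_k\|\le1/N_k$. A subsequence of $(g_k)$ converges weakly in $L^2(R)$. By Mazur's lemma and a further passage to a subsequence, there are finite convex combinations $h_k$ of $g_k,g_{k+1},\ldots$ that converge $R$-a.s. They satisfy
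\[
\limsup_{k\to\infty}\E[h_k]\le c,\qquad\int h_k\,dR\to L+c,\qquad\|h_k\circ T-h_k\|\le1/N_k.
\]
Define $h=\liminf_kh_k$ at every point of $\Omega$. The third relation gives $h\circ T=h$ everywhere. Dominated convergence gives $\int h\,dR=L+c$. For each $P\in\PP$, Fatou's lemma gives $\int h\,dP\le\liminf_k\int h_k\,dP\le c$. Hence $\E[h]\le c$, as required.
\end{proof}

\begin{rem}
If $\PP$ consists of a single invariant probability, \eqref{eq:dual} is the known formula for the limiting total variation distance between Ces\`aro averages; see Derriennic \cite{Der} and Aldous and Thorisson \cite{AT}. Passing to convex combinations of tails is a standard device (see, for example, \cite{DSch}). Here the combinations need to converge only under $R$, and so $\PP$ need be neither dominated nor compact.
\end{rem}

\begin{theorem}\label{thm:indep}
For every UPS, the following statements are equivalent:
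\begin{enumerate}
\item[(i)] $V(\I)=\{0,1\}$;
\item[(ii)] for every probability $R\ll V$,
\[
\lim_{N\to\infty}\ \sup_{f\in\mathcal U}\Big(\int S_Nf\,dR-\E[f]\Big)=0;
\]
\item[(iii)] for every $P\in\core(V)$ and all $B,C\in\F$,
\[
\limsup_{N\to\infty}\frac1N\sum_{i=0}^{N-1}P(B\cap T^{-i}C)\le P(B)V(C).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $h\in\mathcal U$ be invariant and let $t>\E[h]$. Then $V(h\ge t)\le\E[h]/t<1$, so $V(h\ge t)=0$. Hence $h\le\E[h]$ $R$-a.s. The right side of \eqref{eq:dual} is therefore at most $0$, and $h=0$ shows that it equals $0$.

(ii) $\Rightarrow$ (iii). We may assume $P(B)>0$. Take $R=P(\cdot\,|B)$ and $f=1_C$.

(iii) $\Rightarrow$ (i). For $A\in\I$, take $B=C=A$. Then $P(A)\le P(A)V(A)$ for all $P\in\core(V)$. So $V(A)\le V(A)^2$, which forces $V(A)\in\{0,1\}$.
\end{proof}

The following corollary removes continuity from \cite[Lemma 3.5]{FEC} and \cite[Proposition 4.2]{Song}.

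\begin{cor}\label{cor:face}
If $V(\I)=\{0,1\}$, then
\[
\M_V=\{\mu\in\M(T):\mu\ll V\}=\Big\{\mu\in\M(T):\int f\,d\mu\le\E[f]\text{ for all }f\in B_b(\Omega)\Big\},
\]
and $\ex(\M_V)=\M^e_V$.
\end{cor}

\begin{proof}
The third set is contained in the first, and the first in the second. If $\mu$ is in the second set, Theorem \ref{thm:indep}(ii) with $R=\mu$ gives $\int f\,d\mu\le\E[f]$ for $f\in\mathcal U$. An affine change of $f$ extends this to $B_b(\Omega)$.

If $\mu\in\M_V$ and $0<\mu(A)<1$ for some $A\in\I$, then $\mu(\cdot\,|A)$ and $\mu(\cdot\,|A^c)$ lie in the second set. So $\mu$ is not extreme in $\M_V$. Conversely, ergodic probabilities are extreme even in $\M(T)$.
\end{proof}

We now treat finitely many components on an arbitrary measurable space.

\begin{theorem}\label{thm:finite}
Let $(\Omega,\F,V,T)$ be a UPS satisfying {\rm(S)}. Suppose that $V(A_n)\to0$ whenever $A_n\in\I$ and $A_n\downarrow\emptyset$. Then $\M^e_V$ is finite, and the following statements are equivalent:
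\begin{enumerate}
\item[(i)] $V(\I)=\{0,1\}$;
\item[(ii)] $V$ has ergodic components with a finite index set;
\item[(iii)] every $P\in\M_V$ is a unique convex combination of the elements of $\M^e_V$;
\item[(iv)] $\ex(\M_V)=\M^e_V\ne\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Birkhoff's theorem, two distinct ergodic probabilities are carried by complementary invariant sets. Hence finitely or countably many distinct ergodic probabilities $Q_j$ are carried by pairwise disjoint sets $A_j\in\I$. If infinitely many $Q_j$ lay in the core, we would have $V(\bigcup_{j\ge n}A_j)=1$ for all $n$, contrary to the hypothesis. So $\M^e_V$ is finite.

The set $\M_V$ is nonempty by Lemma \ref{lem:skeleton}. We claim that $W=\sup_{\mu\in\M_V}\mu$ is continuous. Let $B_n\downarrow\emptyset$. The invariant functions $h_n=\limsup_NS_N1_{B_n}$ decrease to an invariant function $h$. For $\mu\in\M(T)$ we have $\int h_n\,d\mu=\mu(B_n)\to0$, so (S) gives $V(h>0)=0$. Consequently, for $\varepsilon>0$,
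\[
W(B_n)=\sup_{\mu\in\M_V}\int h_n\,d\mu\le\varepsilon+V(\{h_n\ge\varepsilon\}\cap\{h=0\}).
\]
The sets on the right are invariant and decrease to $\emptyset$, which proves the claim. Every point of the closure of $\M_V$ in $[0,1]^\F$ is finitely additive, invariant and dominated by $W$. It is thus $\sigma$-additive and lies in $\M_V$. So $\M_V$ is compact, and by the Krein--Milman theorem it is the closed convex hull of $\ex(\M_V)\ne\emptyset$.

(i) $\Rightarrow$ (iv) now follows from Corollary \ref{cor:face}.

(iv) $\Rightarrow$ (iii). The convex hull of the finite set $\M^e_V$ is closed, so it equals $\M_V$. The coefficient of $Q_j$ in $P$ must be $P(A_j)$.

(iii) $\Rightarrow$ (ii). Write $\M^e_V=\{Q_1,\ldots,Q_n\}$, and enlarge $A_1$ so that $A_1,\ldots,A_n$ partition $\Omega$. By Lemma \ref{lem:skeleton}, every $P\in\core(V)$ agrees on $\I$ with $\sum_jP(A_j)Q_j$. This gives both $V_j=Q_j$ on $\I$ and Definition \ref{def:EC}(b).

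(ii) $\Rightarrow$ (i) was shown in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Every continuous $V$ satisfies the hypotheses of Theorem \ref{thm:finite}, by Lemma \ref{lem:skeleton}. So does $V=\sup_{P\ll Q}P$ for a nonatomic $Q\in\M^e(T)$, and this $V$ is not continuous.
\end{rem}

\section{Ergodic decomposition in terms of the weak law of large numbers}\label{sec:wlln}

In this section $V$ is regular and $T$ is continuous. We do not assume (S), so Birkhoff averages may diverge. The core is weakly compact by Lemma \ref{lem:C}. If $P^k\in\core(V)$ and $N_k\to\infty$, then every weak limit point of the averages $(P^k)_{N_k}$ lies in $\M_V$, by the Krylov--Bogolyubov argument. Thus $\M_V$ is nonempty, and it is compact and convex. For $f\in C_b(\Omega)$, put
\[
m(f)=\max_{\mu\in\M_V}\int f\,d\mu.
\]

\begin{theorem}\label{thm:wlln}
Let $(\Omega,\F,V,T)$ be a UPS with $V$ regular and $T$ continuous. The following statements are equivalent:
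\begin{enumerate}
\item[(i)] $\ex(\M_V)=\M^e_V$;
\item[(ii)] for every $f\in C_b(\Omega)$ and $\varepsilon>0$,
\[
\lim_{N\to\infty}V\big(S_Nf\notin[-m(-f)-\varepsilon,\ m(f)+\varepsilon]\big)=0.
\]
\end{enumerate}
Both hold if $V(\I)=\{0,1\}$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Since $f$ may be replaced by $-f$, it suffices to treat the upper bound. Write $m=m(f)$. If the bound fails, there are $\delta>0$, $N_k\to\infty$ and $P^k\in\core(V)$ with
\[
\int(S_{N_k}f-m)^+\,dP^k\ge\delta.
\]
After passing to a subsequence, $(P^k)_{N_k}$ converges weakly to some $\mu\in\M_V$. Fix $n\ge1$. We have $\|S_Nf-S_NS_nf\|\le2n\|f\|/N$, so convexity gives
\[
(S_Nf-m)^+\le S_N\big((S_nf-m)^+\big)+2n\|f\|/N.
\]
Put $N=N_k$, integrate against $P^k$, and let $k\to\infty$. Since $(S_nf-m)^+\in C_b(\Omega)$, we obtain $\delta\le\int(S_nf-m)^+\,d\mu$. Letting $n\to\infty$ gives $\delta\le\int(f^*-m)^+\,d\mu$.

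On the other hand, (C) holds by Lemma \ref{lem:C}. The implication (iv) $\Rightarrow$ (iii) of Theorem \ref{thm:main} and \eqref{eq:unique} show that $Q_\omega\in\M_V$ for $\mu$-almost every $\omega$. So $f^*\le m$ $\mu$-a.s., a contradiction.

(ii) $\Rightarrow$ (i). We use the argument that Song \cite[Example 5.1]{Song} gave for i.i.d.\ sequences. Let $\mu\in\M_V$. By (ii) and Birkhoff's theorem, $E_\mu[f|\I]\le m(f)$ $\mu$-a.s.\ for every $f\in C_b(\Omega)$. If $A\in\I$ and $\mu(A)>0$, it follows that $\int f\,d\mu(\cdot\,|A)\le m(f)$ for all such $f$. As $\M_V$ is compact and convex, the separation theorem gives $\mu(\cdot\,|A)\in\M_V$. So a nonergodic $\mu$ is not extreme. The inclusion $\M^e_V\subset\ex(\M_V)$ always holds.

The last claim follows from Corollary \ref{cor:face}.
\end{proof}

For a continuous invariant $V$ with $V(\I)=\{0,1\}$, the bounds in (ii) hold almost surely in the limit \cite[Theorem 3.4]{SS}. For regular $V$ this is false.

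\begin{example}\label{ex:slln}
Let $T$ be the shift on $\{0,1\}^{\mathbb Z_+}$. Let $\xi_k$, $k\ge2$, be independent Bernoulli variables with success probabilities $1/k$. Let $R$ be the law of the sequence with $\omega_0=\omega_1=0$ and $\omega_i=\xi_k$ for $k!\le i<(k+1)!$. For $n\ge0$, put $R^{(n)}=R\circ T^{-n}$. For $n<0$, let $R^{(n)}$ be the law of the same sequence preceded by $|n|$ zeros.

As $|n|\to\infty$, $R^{(n)}$ converges weakly to the point mass $\delta_{\mathbf0}$ at the zero sequence. So $\PP=\{R^{(n)}:n\in\mathbb Z\}\cup\{\delta_{\mathbf0}\}$ defines a regular invariant $V$. All $R^{(n)}$ agree with $R$ on $\I$, and $R$ is trivial on $\I$ by Kolmogorov's zero--one law. Thus $V(\I)=\{0,1\}$.

For $f(\omega)=\omega_0$ we have $m(f)\le V(\omega_0=1)=\frac12$. By the Borel--Cantelli lemma, almost surely $\xi_k=1$ for infinitely many $k$. For these $k$ we have $S_{(k+1)!}f\ge k/(k+1)$. Hence $\limsup_NS_Nf=1$ on a set of capacity one.
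\end{example}

\section{Ergodic components for group actions}\label{sec:group}

Let a locally compact second countable group $G$ act on a standard Borel space $(\Omega,\F)$, with $(g,\omega)\mapsto g\omega$ measurable. Let $V$ be an upper probability with $V(g^{-1}B)=V(B)$ for all $g$ and $B$. Now $\I$ denotes the measurable sets fixed by every $g$, $\M(G)$ denotes the invariant probabilities, and $\M^e(G)$ denotes those that are trivial on $\I$. The sets $\M_V$ and $\M^e_V$, Definition \ref{def:EC}, and Assumptions (S) and (C) are read accordingly. Fix a probability $\nu$ on $G$ equivalent to Haar measure, and put
\[
Uf(\omega)=\int_Gf(g\omega)\,d\nu(g),\qquad S_N=\frac1N\sum_{i=0}^{N-1}U^i.
\]

\begin{theorem}\label{thm:group}
With this notation, Theorems \ref{thm:main} and \ref{thm:birkhoff} hold for the action of $G$. If $V$ is continuous, then {\rm(S)} and {\rm(C)} hold and $\M^e_V$ is finite.
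\end{theorem}

\begin{proof}
The proofs of Lemmas \ref{lem:key} and \ref{lem:hat} and of the two theorems use the dynamics only through \eqref{eq:S} and (D1)--(D4). Fubini's theorem gives \eqref{eq:S}. If $\M(G)\ne\emptyset$, Varadarajan's theorem \cite[Theorem 4.2]{Var} provides a measurable map $\omega\mapsto Q_\omega\in\M^e(G)$ with $Q_{g\omega}=Q_\omega$ for all $g,\omega$ and $\mu=\int Q_\omega\,d\mu$ for all $\mu\in\M(G)$. These are (D1) and (D2), and (D3) follows as before. It remains to prove (D4).

Let $f\in B_b(\Omega)$ and $\mu\in\M(G)$. The operator $U$ is a contraction of $L^1(\mu)$ and of $L^\infty(\mu)$. By the pointwise and mean ergodic theorems for such operators \cite[VIII.5--6]{DS}, $S_Nf$ converges $\mu$-a.s.\ to the orthogonal projection $h$ of $f$ onto the $U$-fixed vectors of $L^2(\mu)$. This function is bounded, and
\[
\int_G\|h\circ g-h\|_2^2\,d\nu(g)=2\|h\|_2^2-2\langle Uh,h\rangle=0.
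\]
So the subgroup $\{g:h\circ g=h\ \mu\text{-a.s.}\}$ has full Haar measure, and therefore equals $G$. Put $u=h-f^*$. For a large constant $c$, the measure $(u+c)\mu$ is positive, finite and invariant. Applying (D2) to its normalization and to $\mu$ gives $\int(f-f^*)u\,d\mu=0$. Since $Uu=u$, we also have $\int(f-h)u\,d\mu=0$. Subtracting, we get $\int u^2\,d\mu=0$.

Thus $Z=\{S_Nf\to f^*\}$ has full measure for every $\mu\in\M(G)$. Let
\[
\Omega_f=\{\omega:g\omega\in Z\text{ for }\nu\text{-almost every }g\}.
\]
By Fubini's theorem this set is measurable and has full measure for every $\mu\in\M(G)$. It lies in $\I$ because right translations preserve Haar null sets. For $\omega\in\Omega_f$, dominated convergence gives $US_Nf(\omega)\to f^*(\omega)$. Since $\|US_Nf-S_Nf\|\le2\|f\|/N$, this proves (D4).

Now let $V$ be continuous. Lemma \ref{lem:C} gives (C). For $P\in\core(V)$, consider
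\[
K=\{P'\in\core(V):P'=P\text{ on }\I\}.
\]
This is a nonempty, closed, convex, bounded and uniformly $\sigma$-additive subset of the Banach space of finite signed measures. It is therefore compact in the weak topology of that space \cite[IV.9.1]{DS}. The Ryll-Nardzewski theorem \cite{RN} states that a group of linear isometries preserving a nonempty weakly compact convex set has a fixed point in it. So $K$ contains an invariant probability, which gives (S). Finally, the sets $A_Q$, $Q\in\M^e_V$, are disjoint and have capacity one. By continuity there are only finitely many of them.
\end{proof}

\section{Application to Markov chains with uncertain transitions}\label{sec:app}

Let $E$ be a finite set and let $T$ be the shift on $\Omega=E^{\mathbb Z_+}$. Write $[w]$ for the cylinder determined by a word $w=w_0\cdots w_n$. We consider two models, each with an arbitrary initial distribution.

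In the first, the transition matrix is fixed but unknown. Given a nonempty closed set $\Pi$ of stochastic matrices, let $\PP_1$ consist of the Markov laws $P_{\alpha,p}$ with any initial distribution $\alpha$ and with $p\in\Pi$.

In the second, the transition law may depend on the whole past. These are the imprecise Markov chains, for which pointwise ergodic theorems are proved in \cite{CBL}. For each $s\in E$, let $\Theta_s$ be a nonempty compact convex set of probability vectors. Let $\PP_2$ consist of the probabilities $P$ such that
\begin{equation}\label{eq:cone}
(P[wt])_{t\in E}\in\mathbb R_+\Theta_{w_n}\qquad\text{for every word }w=w_0\cdots w_n.
\end{equation}
Put $V^{(j)}=\sup_{P\in\PP_j}P$. We assume neither irreducibility nor mixing.

\begin{prop}
For $j=1,2$, the upper probability $V^{(j)}$ is regular and subinvariant, and $V^{(j)}(\I)=\{0,1\}$. Hence it satisfies statements {\rm(iii)} and {\rm(iv)} of Theorem \ref{thm:main} and the weak law of Theorem \ref{thm:wlln}. Moreover, $V^{(1)}$ has ergodic components and satisfies \eqref{eq:birkhoff}.
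\end{prop}

\begin{proof}
The family $\PP_1$ is a continuous image of a compact set, and $P_{\alpha,p}\circ T^{-1}=P_{\alpha p,p}$. The cones in \eqref{eq:cone} are closed and convex, so $\PP_2$ is weakly compact. Summing \eqref{eq:cone} over the first letter shows that $\PP_2$ is stable under $P\mapsto P\circ T^{-1}$. Thus both upper probabilities are regular and subinvariant.

Let $A\in\I$ and $P\in\PP_j$ with $P(A)>0$, and let $\varepsilon>0$. By martingale convergence, there is a word $w=w_0\cdots w_n$ with $P[w]>0$ and $P(A\,|[w])>1-\varepsilon$. The probability $P'=P(\cdot\,|[w])\circ T^{-n}$ belongs to $\PP_j$, by the Markov property if $j=1$ and by \eqref{eq:cone} if $j=2$. Since $A$ is invariant, $P'(A)>1-\varepsilon$. So $V^{(j)}(A)=1$, and Lemma \ref{lem:C} and Theorems \ref{thm:main} and \ref{thm:wlln} apply.

For the last claim it suffices to check (S). The Ces\`aro limit $\hat\alpha$ of $(\alpha p^i)_{i\ge0}$ is stationary for $p$. For $A\in\I$, the number $P_{\alpha,p}(A)$ is linear in $\alpha$ and does not change when $\alpha$ is replaced by $\alpha p$. So it equals $P_{\hat\alpha,p}(A)$, and $P_{\hat\alpha,p}\in\M(T)$.
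\end{proof}

\begin{rem}
If $\Pi$ contains a continuum of strictly positive matrices, their stationary chains give $V^{(1)}$ a continuum of ergodic components. If all $\Theta_s$ equal one set $\Theta$ with more than one point, the core of $V^{(2)}$ contains the continuum of ergodic product measures $\theta^{\otimes\mathbb Z_+}$, $\theta\in\Theta$. In both cases the upper probability is not continuous, so the theorems of \cite{SS,FEC} do not apply.
\end{rem}

\end{document}
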